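\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\makeatletter
\renewcommand{\paragraph}{%
  \@startsection{paragraph}{4}{\z@}{1.25ex \@plus .5ex \@minus .2ex}{-1em}%
  {\normalfont\normalsize\bfseries}}
\makeatother
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\inideal}{\operatorname{in}}

\title[A short solution to Iima--Yoshino Problem 2.3]
{A Short Solution to Iima--Yoshino Problem 2.3\\ over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Shen, Liu, and Zhi found an ideal of \(k[x_1,x_2,\ldots]\) whose
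quotient is the polynomial ring on the variables \(x_i\) with
\(i\equiv\pm1\pmod5\) and whose initial ideal is
\((x_i^2,x_ix_{i+1}:i\geq1)\). This solved a problem of Iima and
Yoshino over fields of characteristic other than \(5\) in which
\(z^2+z-1\) has a root. We give a shorter, self-contained proof of
their theorem. The relations are the coefficients of the Pfaffians of
one \(5\times5\) alternating matrix, and so they have a syzygy in each
weight. Each weight contains at most one non-coprime critical pair,
and this forces the syzygy to resolve that pair, whatever its
coefficients are. The argument needs no roots of unity and no
computation of overlapping \(S\)-polynomials. It is valid over every
field.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:introduction}

Fix a field \(k\), and grade the ring
\[
  S=k[x_1,x_2,\ldots]
\]
by giving \(x_i\) weight \(i\). The following question comes from the
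work of Iima and Yoshino on Gr\"obner bases in \(S\).

\begin{problem}[{\cite[Problem~2.3]{IY}}]\label{prob:IY}
Exhibit a monomial order on \(S\) and an ideal \(I\) for which
\[
  S/I\cong k[x_i\mid i\equiv\pm1\pmod5]
  \quad\text{and}\quad
  \inideal(I)=J:=(x_i^2,x_ix_{i+1}\mid i\geq1).
\]
\end{problem}

A graded solution proves the first Rogers--Ramanujan
identity~\cite{Andrews}, since the two conditions give two bases of
\(S/I\), one for each side of the identity. Guo, Shen, Liu, and
Zhi~\cite[Theorem~1.2]{GSLZ} obtained such a solution under the
assumption
\begin{equation}\label{eq:hypothesis}
  \operatorname{char}(k)\neq5,\qquad c^2+c=1\ \text{ for some }c\in k.
\end{equation}

\paragraph{Our contributions.}
We give a simpler proof of their theorem, and we do so without using
the Rogers--Ramanujan identity. Since the proof never
needs~\eqref{eq:hypothesis}, we state the result with two free
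parameters. Choose any \(b,c\in k^\times\), and extend the table
\[
\begin{array}{c|ccccc}
j   &0&1&2&3&4\\ \hline
s_j &2&c&-c^{-1}&-c^{-1}&c\\
b_j &b&0&-bc^{-1}&-bc^{-1}&0
\end{array}
\]
to all integers \(j\) with period \(5\). For \(n\geq2\), define the
homogeneous polynomial
\begin{equation}\label{eq:gn}
  g_n=b_nx_n+\sum_{1\leq i<n/2}s_{n-2i}x_ix_{n-i}+x_{n/2}^2,
\end{equation}
where the last term is omitted for odd \(n\). Let \(A\) be the set of
positive integers congruent to \(\pm1\) modulo \(5\), let \(D\) be the
set of all other positive integers, and write
\[
  I=(g_n\mid n\in D),\qquad T=k[y_n\mid n\in A],\qquad \deg y_n=n.
\]

Call a monomial order \emph{balanced} if, for every \(n\geq2\),
\[
  q_n:=x_{\lfloor n/2\rfloor}x_{\lceil n/2\rceil}
\]
is the largest of the monomials \(x_n\) and \(x_ix_{n-i}\),
\(1\leq i\leq n/2\).

\begin{theorem}\label{thm:main}
Let \(k\) be any field and let \(b,c\in k^\times\). The map
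\(\theta:T\to S/I\), \(y_n\mapsto\overline{x_n}\), is a graded
\(k\)-algebra isomorphism. For every balanced monomial order, the
reduced Gr\"obner basis of \(I\) is
\[
  \mathcal G=\{g_{2m}\mid m\geq1\}\cup\{c^{-1}g_{2m+1}\mid m\geq1\},
\]
and \(\inideal(I)=J\).
\end{theorem}

To recover \cite[Theorem~1.2]{GSLZ}, assume~\eqref{eq:hypothesis} and
take \(b=2-c\). This is nonzero because \(2^2+2-1=5\neq0\). We have
\(c^{-1}=1+c\) and \(bc^{-1}=1+2c\), so \(s_2=s_3=-1-c\) and
\(b_j=s_j-c\) for all \(j\). Hence \eqref{eq:gn} gives exactly the
polynomials of~\cite{GSLZ}. The order used there compares monomials
\(x^\alpha\) by weight first. In equal weight, the monomial with the
smaller value of \(\sum_i i^2\alpha_i\) is the larger one, and remaining
ties are broken lexicographically. All three tests respect
multiplication, and only finitely many monomials have bounded weight,
so this is a monomial order. It is balanced because \(i^2+(n-i)^2\)
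strictly decreases on \(0\leq i\leq n/2\).

The choice \(b=c=1\) is available in every field. It answers the
question in \cite[Section~7]{GSLZ} about \(\mathbb Q\) and
characteristic \(5\).

The proof is simpler than that of~\cite{GSLZ} in two places.

The main one is the Gr\"obner-basis property. In~\cite{GSLZ}, the
largest terms of each syzygy are located by minimizing a second moment.
Their coefficients are then evaluated and matched with an
\(S\)-polynomial, and the remaining terms are estimated, separately for
three families of critical pairs. We omit this whole computation.
\emph{The largest terms of a syzygy must cancel, and in a given weight
there is only one place where they can.} It is therefore enough to know
that a nonzero syzygy exists.

The other is the source of the syzygies. In~\cite{GSLZ}, one adjoins a
fifth root of unity, extracts coefficients from a pentagon identity,
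and descends to \(k\). Here the syzygies are the rows of the identity
saying that an alternating matrix annihilates its vector of Pfaffians.

\paragraph{Related work.}
The polynomials \(g_n\), in the case~\eqref{eq:hypothesis}, are due to
Guo, Shen, Liu, and Zhi. So is the general plan of combining triangular
elimination with one syzygy in each weight, which serves both for ideal
membership and for the critical pairs. We know of no other solution to
Problem~\ref{prob:IY}. In characteristic zero, the ideal \(J\) appeared
earlier as an initial ideal for arcs on the double point, in the work
of Bruschek, Mourtada, and Schepers~\cite{BMS}. Linear syzygies of the
same shape as ours occur in that setting; see
\cite[Section~2]{BGK}.

The algebra in Section~\ref{sec:syzygy} is classical. For \(b=0\), the
five expressions~\eqref{eq:five} are Bianchi's quadrics for the elliptic
normal quintic (see~\cite{ADHPR}), whose Pfaffian form can be found in
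\cite[Section~2.2]{GS}. The Pfaffian identity is familiar from the
Buchsbaum--Eisenbud complex~\cite{BE}. The treatment of coprime pairs
and the final step in Proposition~\ref{prop:criterion} are the usual
proof of Buchberger's criterion (see \cite[Chapter~2]{CLO} and
\cite[Proposition~1.13]{IY}). We include these short arguments, so that
the proof depends on no cited result. What we add is the recognition of
the \(g_n\) as coefficients of Pfaffians, and the forced cancellation.

\paragraph{Organization.}
The syzygies are obtained in Section~\ref{sec:syzygy}.
Sections~\ref{sec:quotient} and~\ref{sec:groebner} prove the two halves
of Theorem~\ref{thm:main}, and Section~\ref{sec:partitions} records the
consequence for partitions.

\section{The relations \texorpdfstring{\(g_n\)}{gn} and their syzygies}
\label{sec:syzygy}

We sort variables and relations by residue class. For
\(a\in\mathbb Z/5\), define elements of \(S[[t]]\) by
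\[
  X_a=\sum_{n\geq1,\ n\equiv a}x_nt^n,\qquad
  G_a=\sum_{n\geq2,\ n\equiv a}g_nt^n,\qquad
  Y=b+X_0.
\]
Two indices with sum congruent to \(2a\) have residues \(\{a,a\}\),
\(\{a-2,a+2\}\), or \(\{a-1,a+1\}\). Thus \eqref{eq:gn} says that
\[
  G_{2a}=b_{2a}X_{2a}+X_a^2+cX_{a-2}X_{a+2}-c^{-1}X_{a-1}X_{a+1},
\]
or, written out,
\begin{equation}\label{eq:five}
\begin{aligned}
  G_0&=X_0Y+cX_2X_3-c^{-1}X_1X_4,\\
  G_1&=X_3^2+cX_0X_1-c^{-1}X_2X_4,&
  G_4&=X_2^2+cX_0X_4-c^{-1}X_1X_3,\\
  G_2&=X_1^2+cX_3X_4-c^{-1}YX_2,&
  G_3&=X_4^2+cX_1X_2-c^{-1}YX_3.
\end{aligned}
\end{equation}

\begin{lemma}[Pfaffian syzygy]\label{lem:pfaffian}
In \(S[[t]]\) we have
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
  0&cX_1&-X_2&X_3&-cX_4\\
  -cX_1&0&cX_3&-X_4&Y\\
  X_2&-cX_3&0&cX_0&-X_1\\
  -X_3&X_4&-cX_0&0&cX_2\\
  cX_4&-Y&X_1&-cX_2&0
\end{pmatrix}
\begin{pmatrix}G_0\\G_4\\G_3\\G_2\\G_1\end{pmatrix}=0.
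\end{equation}
\end{lemma}

\begin{proof}
Any alternating matrix \((m_{ij})\) indexed by \(\mathbb Z/5\)
annihilates the vector of its Pfaffians
\[
  P_j=m_{j+1,j+2}m_{j+3,j+4}-m_{j+1,j+3}m_{j+2,j+4}
      +m_{j+1,j+4}m_{j+2,j+3}.
\]
Indeed, the twelve terms of \(\sum_jm_{0j}P_j\) cancel in pairs, and the
other rows follow by shifting indices. For the matrix
in~\eqref{eq:matrix}, with rows and columns numbered \(0,\ldots,4\),
comparison with~\eqref{eq:five} gives \(P_j=cG_{-j}\).
\end{proof}

We need only two consequences of~\eqref{eq:matrix}. From now on,
\(x_0\) stands for \(1\).

\begin{proposition}\label{prop:relations}
\textup{(a)} The ideal \(I\) contains \(g_n\) for every \(n\geq2\).

\textup{(b)} For every \(N\geq4\), the polynomials \(x_rg_{N-r}\),
\(0\leq r\leq N-2\), are linearly dependent over \(k\).
\end{proposition}

\begin{proof}
(a) In \((S/I)[[t]]\) we have \(G_0=G_2=G_3=0\), so rows \(1\) and \(4\)
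become \(YG_1=YG_4=0\). The series \(Y\) is a unit, since its constant
term is \(b\).

(b) Take the coefficient of \(t^N\) in row \(i\equiv N\). It is a
relation \(\sum_{r=0}^{N-2}\lambda_rx_rg_{N-r}=0\), where
\(\lambda_r\in k\) and \(\lambda_rx_r\) is the coefficient of \(t^r\) in
\(m_{i,r-i}\). Every row contains a nonzero multiple of \(X_1\) or of
\(X_2\), and \(N-2\geq2\). Hence \(\lambda_1\) or \(\lambda_2\) is
nonzero.
\end{proof}

\section{The quotient isomorphism}\label{sec:quotient}

\begin{proposition}\label{prop:quotient}
The map \(\theta:T\to S/I\) is a graded isomorphism.
\end{proposition}

\begin{proof}
Let \(\varphi\) be the graded \(k\)-algebra endomorphism of \(S\) that
fixes \(x_n\) for \(n\in A\) and sends \(x_n\) to \(g_n\) for
\(n\in D\). If \(n\in D\), then \(b_n\neq0\) and
\(g_n-b_nx_n\in k[x_1,\ldots,x_{n-1}]\). By induction, every \(x_n\)
lies in the image of \(\varphi\). The graded pieces of \(S\) are
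finite-dimensional, so \(\varphi\) is an automorphism. It carries
\((x_n\mid n\in D)\) onto \(I\), and the induced isomorphism
\(T\cong S/(x_n\mid n\in D)\to S/I\) is \(\theta\).
\end{proof}

\section{The infinite reduced Gr\"obner basis}\label{sec:groebner}

Fix a monomial order \(\prec\), that is, a well-order on the monomials
that respects multiplication. Call a pair \(\{m,n\}\) of distinct
integers \(m,n\geq2\) an \emph{overlap} if \(q_m\) and \(q_n\) have a
variable in common. Its \emph{weight} is the weight of
\(\lcm(q_m,q_n)\).

\begin{lemma}\label{lem:overlap}
An overlap has weight at least \(4\) and is determined by its weight.
\end{lemma}

\begin{proof}
If \(x_i\) is the common variable, the two monomials are \(x_ix_{i+d}\)
and \(x_ix_{i+e}\) with \(-1\leq d<e\leq1\). Their least common multiple
\(x_ix_{i+d}x_{i+e}\) is a cubic other than \(x_1^3\), of weight
\(N=3i+d+e\geq4\). The three possible pairs \((d,e)\) have sums
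\(-1,0,1\), so \(N\) determines \(i\), \(d\), and \(e\).
\end{proof}

The next statement involves nothing about the relations beyond their
leading monomials and a linear dependence.

\begin{proposition}[Forced cancellation]\label{prop:criterion}
Let \(f_2,f_3,\ldots\in S\) be monic with \(\lm(f_n)=q_n\). Suppose that
for every \(N\geq4\) the polynomials \(x_rf_{N-r}\), \(0\leq r\leq N-2\),
are linearly dependent over \(k\). Then the \(f_n\) form a Gr\"obner
basis of the ideal they generate.
\end{proposition}

\begin{proof}
The letters \(u,v,w,z\) denote monomials. Let \(L(w)\) be the \(k\)-span
of the products \(uf_n\) with \(uq_n\prec w\). We claim that
\begin{equation}\label{eq:claim}
  uq_m=vq_n=w\quad\Longrightarrow\quad uf_m-vf_n\in L(w).
\end{equation}
We may assume that \(m\neq n\) and, since \(zL(w)\subseteq L(zw)\), that
\(w=\lcm(q_m,q_n)\). If \(q_m\) and \(q_n\) are coprime, then
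\[
  uf_m-vf_n=(q_n-f_n)f_m-(q_m-f_m)f_n\in L(w).
\]

Otherwise \(\{m,n\}\) is an overlap, of some weight \(N\geq4\). Take a
nontrivial relation
\begin{equation}\label{eq:dependence}
  \sum_{r=0}^{N-2}\lambda_rx_rf_{N-r}=0.
\end{equation}
Among the indices \(r\) with \(\lambda_r\neq0\), let \(R\) consist of
those for which \(x_rq_{N-r}\) is largest, and call this largest
monomial \(w'\). The coefficient of \(w'\) in~\eqref{eq:dependence} is
\(\sum_{r\in R}\lambda_r=0\), so \(|R|\geq2\). For any distinct
\(r,s\in R\), the distinct quadratics \(q_{N-r}\) and \(q_{N-s}\) divide
\(w'\), which is a product of at most three variables. They therefore
share a variable and have least common multiple \(w'\). Thus
\(\{N-r,N-s\}\) is an overlap of weight \(N\), and by
Lemma~\ref{lem:overlap} it is \(\{m,n\}\). It follows that
\(R=\{N-m,N-n\}\) and \(w'=w\). The two terms
of~\eqref{eq:dependence} indexed by \(R\) add up to
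\(\lambda_{N-m}(uf_m-vf_n)\), and all the others lie in \(L(w)\). This
proves~\eqref{eq:claim}.

Now let \(p\) be a nonzero element of the ideal. Write it as a linear
combination of products \(uf_n\), in such a way that the largest
monomial \(w=uq_n\) that occurs is as small as possible.
By~\eqref{eq:claim}, we have \(p\in\lambda uf_n+L(w)\) for some
\(\lambda\in k\) and a single product with \(uq_n=w\). Minimality gives
\(\lambda\neq0\), so \(\lm(p)=w\) is divisible by \(q_n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about \(\theta\) is Proposition~\ref{prop:quotient}. The
coefficient of \(q_n\) in \(g_n\) is \(1\) for even \(n\) and \(s_1=c\)
for odd \(n\). For a balanced order, the elements of \(\mathcal G\) are
therefore monic, with leading monomials \(q_2,q_3,\ldots\). By
Proposition~\ref{prop:relations}, they generate \(I\) and satisfy the
hypothesis of Proposition~\ref{prop:criterion}. So \(\mathcal G\) is a
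Gr\"obner basis of \(I\), and \(\inideal(I)=(q_n\mid n\geq2)=J\). It is
reduced because no \(q_n\) divides another, and the nonleading
monomials, namely \(x_n\) and \(x_ix_j\) with \(j-i\geq2\), lie
outside~\(J\).
\end{proof}

\section{The Rogers--Ramanujan correspondence}\label{sec:partitions}

Theorem~\ref{thm:main} provides two bases of the weight-\(n\) part of
\(S/I\). The monomials of \(T\) give one, indexed by the partitions of
\(n\) with all parts in \(A\). The monomials outside \(J\) give the
other, indexed by the partitions of \(n\) in which any two parts differ
by at least \(2\). The two sets of partitions thus have equal size,
which is the first Rogers--Ramanujan identity. As observed in
\cite[Proposition~5.1]{GSLZ}, a nonzero term in the determinant of the
transition matrix selects a bijection between them. That observation
now applies over any field.

\section{Conclusion}\label{sec:conclusion}

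The solution of Problem~\ref{prob:IY} rests on the matrix
identity~\eqref{eq:matrix} and on the fact that an overlap is determined
by its weight. Neither depends on the field. It is natural to ask
whether Gordon's identities for the moduli \(7,9,\ldots\) have a similar
proof. Their monomial ideals have several overlaps in a single weight,
so Proposition~\ref{prop:criterion} would need to be extended.

\end{document}
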